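# Regression adjustments in randomized experiments without Gaussian designs or sample splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wager, Du, Taylor and Tibshirani showed that, with Gaussian covariates, a risk-consistent regression adjustment is efficient even when it is fitted and evaluated on the same data. We remove Gaussianity for least squares with a general convex penalty, and allow heteroskedastic and misspecified models with continuous outcomes. If quadratic forms in the covariates concentrate and the fit has complexity $o(n)$, reusing the data costs no more, in order, than it does for Gaussian designs. In particular, every risk-consistent convex adjustment is then efficient when $p/n\to0$, and this statement is false when $p/n\to\infty$. For arbitrary sub-Gaussian covariates, we determine the worst-case order of the additional bias. We also show that the result cannot be extended to all centered regression schemes.

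## 1 Introduction

The simplest way to use covariates in a randomized trial is to fit a regression in each arm and average the difference between the two sets of predictions. With few covariates this is well understood [1]. With many, the concern is that each observation is used twice: once to fit the regression and once to evaluate it.

Wager et al. [2, Theorem 2] proved that this reuse is harmless in a Gaussian linear model. There, every centered, risk-consistent adjustment is efficient, and so the lasso works at sparsity $s=o(n/\log p)$. Their proof uses the independence of the sample mean and the centered sample, a property that only Gaussian data have.

For other designs, the guarantees we know for unmodified penalized adjustments stop near $s=\sqrt n$. Bloniarz et al. [3], working with a finite population, require $s=o(\sqrt n/\log p)$. More general results rely on entropy or stability conditions [4–6]. The barrier can be avoided by changing the estimator, through cross-estimation [2, 7], decorrelation [8], or, for ordinary least squares, a leverage correction [9]. These results do not tell us whether the original estimator needed changing.

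In this paper we answer that question for convex penalties. Theorem 1 gives two bounds on the distance between the adjusted estimator and an oracle. The first recovers the Gaussian rate whenever the design satisfies a Hanson–Wright inequality. The second holds for every sub-Gaussian design, and Theorem 5 shows that it is sharp. The penalty need not be smooth, separable or strongly convex, and the covariates may be discrete.

The link between leverage and bias is due to Lei and Ding [9]. Kelley and Wager [10] study the higher-order role of skewness in fixed dimension. Bellec and Zhang [11, 12] analyze debiased convex estimators under Gaussian designs, and find an $n^{2/3}$ transition for the lasso that has a different cause from the one below. Universality results for regularized regression [13, 14] concern proportional asymptotics. To our knowledge, they do not control the in-sample average studied here to accuracy $o(n^{-1/2})$.

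## 2 Setting and notation

The triples $(X_i,Y_i^{(0)},Y_i^{(1)})$, $i\le n$, are i.i.d. and independent of the assignments $W_1,\dots,W_n$. We observe $Y_i=Y_i^{(W_i)}$, and the target is $\tau=\mathbb E[Y^{(1)}-Y^{(0)}]$. We condition on the assignments, and assume that the arm sizes satisfy $n_1/n\to\pi\in(0,1)$. The distribution and the dimension $p$ may change with $n$.

Let $\Sigma=\operatorname{Var}X$ be invertible. Write $\|v\|_\Sigma^2=v^\top\Sigma v$, and $|v|$ for the Euclidean norm. Population least squares gives
$$Y^{(w)}=c^{(w)}+X\cdot\beta^{(w)}+\varepsilon^{(w)},\qquad \mathbb E\,\varepsilon^{(w)}=0,\quad \mathbb E[X\varepsilon^{(w)}]=0.$$
We measure misspecification by $\eta=\max_w\mathbb E\,\big|\mathbb E[\varepsilon^{(w)}\mid X]\big|$.

Given non-random closed proper convex penalties $g_w$, let $\hat\beta^{(w)}$ minimize
$$\frac1{2n_w}\sum_{W_i=w}\big(Y_i-\bar Y_w-(X_i-\bar X_w)\cdot b\big)^2+g_w(b).\tag{1}$$
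The estimator of [2] is
$$\hat\tau=\bar Y_1-\bar Y_0+(\bar X-\bar X_1)\cdot\hat\beta^{(1)}-(\bar X-\bar X_0)\cdot\hat\beta^{(0)}.\tag{2}$$
The oracle $\tau^*$ uses $\beta^{(w)}$ in place of $\hat\beta^{(w)}$. We call $\hat\tau$ *efficient* if $\sqrt n(\hat\tau-\tau^*)\to_p0$. In the homoskedastic linear model this yields the conclusion of [2, Theorem 2]:
$$\sqrt n(\hat\tau-\bar\tau)\Rightarrow\mathcal N\big(0,\sigma^2/(\pi(1-\pi))\big),$$
where $\bar\tau$ is the conditional average treatment effect.

Fix a constant $L$. The following assumptions are made in each arm.

**Assumption 1 (design).** The vector $x=\Sigma^{-1/2}(X-\mathbb EX)$ satisfies $\|x\cdot v\|_{\psi_2}\le L|v|$ for all $v$.

Let $\kappa\ge1$ be the smallest number such that, for all symmetric $Q$ and all $q\ge2$,
$$\|x^\top Qx-\operatorname{tr}Q\|_{L^q}\le\kappa\big(\sqrt q\,\|Q\|_F+q\,\|Q\|_{\rm op}\big).\tag{3}$$
By the Hanson–Wright inequality [15], $\kappa$ is bounded if $X$ is an affine image of independent standardized variables with bounded $\psi_2$ norms. In general $\kappa$ may diverge.

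**Assumption 2 (noise).** Given $X$, the residual $\varepsilon$ has distribution function $F$ and a continuous density $f$ with $0<f\le L$. Moreover $\mathbb E\varepsilon^4\le L$ and $\mathbb EM^4\le L$, where
$$M=\frac{|1\{\varepsilon>0\}-F(\varepsilon\mid X)|+e^{-L\varepsilon^2}}{f(\varepsilon\mid X)}.$$

Gaussian, Laplace, logistic and $t_\nu$ noise with $\nu>4$ all qualify, as do finite mixtures of these. The location and log-scale may be bounded functions of $X$.

The last assumption concerns a deterministic version of (1):
$$h(\zeta)=\arg\min_h\Big\{\tfrac12\|h\|_\Sigma^2-\zeta\cdot h+g(\beta+h)\Big\}.$$

**Assumption 3 (penalty).** There are numbers $k\ge1$, $d\ge k+\log n$ and $\rho\ge\sqrt{d/n}$ with $\rho\to0$, and a family $\mathcal V$ of at most $e^d$ subspaces of dimension at most $k$, with the following property. If
$$\zeta\cdot v\le A\sqrt{d/n}\,\|v\|_\Sigma\quad\text{for all }v\in\textstyle\bigcup\mathcal V,$$
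then $h(\zeta)\in\bigcup\mathcal V$ and $\|h(\zeta)\|_\Sigma\le\rho$. Here $A$ is a sufficiently large constant depending only on $L$ and $\pi$.

Thus $k$ bounds the dimension of the fit, $d$ also accounts for model search, and $\rho^2$ bounds the excess prediction risk.

## 3 Regression adjustments with non-Gaussian designs

**Theorem 1.** *Under Assumptions 1–3,*
$$\sqrt n\,(\hat\tau-\tau^*)=O_P\left(\rho+\min\Big\{\kappa\rho,\ \frac{k(\rho+\eta)}{\sqrt n}\Big\}\right).\tag{4}$$

When $\kappa$ is bounded, the right side is $O_P(\rho)$, the same order as in the exact Gaussian formula of [2, Proposition 1]. This holds however slowly $\rho$ vanishes, and whether or not the linear model is correct.

The proof shows that the bias from reusing the data is essentially a weighted sum of leverages, with weights that nearly sum to zero. Condition (3) makes the leverages nearly equal, and the bias then cancels.

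### 3.1 Risk consistency and the lasso

When $p=o(n)$, Assumption 3 follows from risk consistency alone.

**Corollary 2.** *Suppose that Assumptions 1–2 hold, $\kappa=O(1)$ and $p=o(n)$. For any convex penalties, if $\|\hat\beta^{(w)}-\beta^{(w)}\|_\Sigma\to_p0$ in both arms, then $\hat\tau$ is efficient.*

For larger $p$, split the coordinates into $N$ blocks $b_{[j]}$ of size at most $q$, and take
$$g(b)=\lambda\sum_j|b_{[j]}|+\frac\mu2|b|^2 .$$
This covers the lasso, the elastic net and the group lasso. Exact sparsity is not needed.

**Corollary 3.** *Suppose that Assumptions 1–2 hold and that the eigenvalues of $\Sigma$ lie in $[1/L,L]$. Suppose that, for some integer $1\le s\le N$ and in both arms,*
$$\sum_j\min\{|\beta_{[j]}|,\lambda\}\le s\lambda,\qquad 0\le\mu|\beta|\le\lambda\sqrt s,\qquad A_1\frac{sq+s\log(eN/s)+\log n}{n}\le s\lambda^2\to0,$$
*where $A_1=A_1(L,\pi)$ is large enough. Then (4) holds with $\rho=\lambda\sqrt s$ and $k=sq$.*

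Take the lasso with $p\ge n$, $s\log p=o(n)$, and $\lambda$ a large multiple of $\sqrt{\log p/n}$. The conditions for efficiency are then as follows. The last two are sharp by Theorem 5.

| Design | Model | Further condition |
|---|---|---|
| $\kappa$ bounded | any $\eta$ | none |
| any sub-Gaussian | $\eta=0$ | $s^3\log p=o(n^2)$ |
| any sub-Gaussian | $\eta\asymp1$ | $s^2=o(n)$ |

### 3.2 Confidence intervals and discrete outcomes

Let $\hat\sigma_w^2$ be the mean squared in-sample residual in arm $w$. Let $\hat\nu^2$ be the sample variance of $X_i\cdot(\hat\beta^{(1)}-\hat\beta^{(0)})$.

**Corollary 4.** *Under Assumptions 1–3, if the bound in (4) tends to zero, then*
$$\frac{\hat\tau-\tau}{\sqrt{\hat\sigma_0^2/n_0+\hat\sigma_1^2/n_1+\hat\nu^2/n}}\Rightarrow\mathcal N(0,1).$$

Assumption 2 excludes discrete outcomes, but jittering restores it. Add independent standard Laplace noise to the outcomes in (1), and keep the original outcomes in (2). If $\varepsilon'$ is the original residual and $m=\mathbb E[e^{|\varepsilon'|}\mid X]$, the jittered residual satisfies
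$$f(t\mid X)\ge e^{-|t|}/(2m),\qquad |1\{t>0\}-F(t\mid X)|\le m e^{-|t|}.$$
Hence $M\le Cm^2$. The difference $\hat\tau-\tau^*$ involves the outcomes only through $\hat\beta^{(w)}$. So Theorem 1 applies to this version whenever $\varepsilon'$ has bounded $\psi_2$ norm, which includes binary outcomes.

## 4 Inefficient regression adjustments

The following example changes only the design of the Gaussian linear model when $\eta=0$. Let $\xi,\xi'$ be random signs and $G\sim\mathcal N(0,I_p)$, all independent. Let $v=s^{-1/2}(1,\dots,1)\in\mathbb R^s$, and set
$$X_{1:s}=\xi v+2\cdot1\{\xi=\xi'=1\}(I-vv^\top)G_{1:s},\qquad X_j=G_j\quad(j>s).$$
With $0\le\eta\le1/2$ and independent standard Gaussian $e^{(0)},e^{(1)}$, let
$$Y^{(1)}=X_{1:s}\cdot v+2\eta\xi'+e^{(1)},\qquad Y^{(0)}=e^{(0)}.$$
Then $\Sigma=I$, $\beta^{(1)}=(v,0)$, $\beta^{(0)}=0$, and the misspecification is $\eta$. Assumptions 1–2 hold with an absolute constant.

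**Theorem 5.** *In this model, let $p\ge n$ and $s\to\infty$. Use the lasso with $\lambda\ge A_2\sqrt{\log p/n}$, where $A_2=A_2(\pi)$ is large enough, and suppose that $\rho=\lambda\sqrt s\to0$. Then*
$$\sqrt n(\hat\tau-\tau^*)=-\Big(\frac{1-\pi}{\pi}+o_P(1)\Big)\frac{s(\rho+2\eta)}{\sqrt n}+o_P(1).$$

So both parts of the last term in (4) are attained. The restrictions on the estimator cannot be dropped either, even when $\kappa$ is bounded. As in [2], a scheme is *centered* if its slopes depend only on the data centered within each arm.

**Proposition 6.** *Let the coordinates of $X$ be i.i.d. from a fixed standardized sub-Gaussian law, and let both outcomes be standard Gaussian and independent of $X$.*

*(a) If the law is not Gaussian and $p\to\infty$, some centered, risk-consistent scheme has $\sqrt n|\hat\tau-\tau^*|\to_p\infty$.*

*(b) If the law is standardized $\mathrm{Beta}(1,2)$ and $p/n\to\infty$, some risk-consistent adjustment of the form (1) has $\sqrt n(\hat\tau-\tau^*)$ converging in probability to a nonzero constant.*

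## 5 Discussion

Among designs with i.i.d. sub-Gaussian coordinates, only the Gaussian permits an arbitrary centered specification search. Convex adjustments are more robust: if the fit has complexity $o(n)$, concentration of quadratic forms is enough. Without that concentration, Theorem 5 shows that some remedy, such as cross-estimation, can be necessary even in a correctly specified model.

Three cases remain open here. Corollary 2 and Proposition 6(b) do not settle general convex penalties at $p\asymp n$. We do not treat discrete outcomes without jitter. Finally, our bounds allow any data-driven choice among a bounded number of admissible penalties, but not among a continuum.

## Appendix: Proofs

Constants $c,C$ depend only on $L$ and $\pi$ unless stated otherwise, and $n$ is large. We write $\Pi_U$ for the orthogonal projection onto $U$.

### A.1 Proof of Theorem 1

By an affine change of variables, take $X=x$. With $h^{(w)}=\hat\beta^{(w)}-\beta^{(w)}$,
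$$\hat\tau-\tau^*=-(\bar x_1-\bar x_0)\cdot\frac{n_0h^{(1)}+n_1h^{(0)}}n.\tag{5}$$
Step 2 shows that $|h^{(w)}|=O_P(\rho)$. The arms are independent, so $\bar x_{1-w}\cdot h^{(w)}=O_P(\rho/\sqrt n)$.

Now fix one arm, write $n$ for its size, and put $\delta=\sqrt{d/n}\le C\rho$. It suffices to prove
$$\sum_ix_i\cdot h=O_P\big(\sqrt n\rho+\min\{\kappa\sqrt d,\ k(\rho+\eta)\}\big).\tag{6}$$

Let $Z$ have the isotropic rows $z_i=(1,x_i)$. Write $\theta=(\theta_0,h)$ and $G(\theta)=g(\beta+h)$. The error of the fit, including its intercept, minimizes $\frac12|\varepsilon-Z\theta|^2+nG(\theta)$. Let $\mathcal U=\{\mathbb R\oplus V:V\in\mathcal V\}$.

**Step 1: a good event.** Let $\mathcal D$ be the event that, for all $U,U'\in\mathcal U$ and with $\Pi=\Pi_{U+U'}$,
$$\|\Pi(Z^\top Z/n-I)\Pi\|_{\rm op}\le C_0\delta,\qquad \max_i|\Pi z_i|\le C_0\sqrt d,\qquad \sum_i(|\Pi_Uz_i|^2-C_0k)_+\le C_0n.$$
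The unit spheres of these subspaces have $1/4$-nets of total size $e^{Cd}$. Bernstein's inequality and sub-Gaussian tails give the first two bounds. The same nets give $\mathbb P(|\Pi_Uz_i|^2>C(k+t))\le e^{-t}$, so the third sum has sub-exponential terms. Thus $\mathbb P(\mathcal D^c)\le C/n$ for large $C_0$.

Define
$$N(\varepsilon)=\max\Big\{\frac{|\varepsilon|}{\sqrt n},\ \max_{U}\frac{|\Pi_UZ^\top\varepsilon|}{\sqrt{nd}}\Big\}.$$
Chebyshev's inequality gives $|\varepsilon|\le C\sqrt n$ with probability $1-C/n$.

For a unit vector $v$ and a large constant $K$, put $w_i=\delta\varepsilon_i\,z_i\cdot v-K\delta^2\varepsilon_i^2$. Then $\mathbb Ew_i\le0$ and
$$(w_i)_+\le\min\{\delta|\varepsilon_i\,z_i\cdot v|,\ (z_i\cdot v)^2/4K\}.$$
Since $e^w\le1+w+w^2/2+w_+^2e^{w_+}$, Cauchy–Schwarz gives $\mathbb Ee^{w_i}\le e^{C\delta^2}$. Markov's inequality and a union bound over the nets now show $\mathbb P(N>C_0)\le C/n$, after enlarging $C_0$.

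Set $\mathcal G=\mathcal D\cap\{N\le3C_0\}$. For fixed $Z$ in $\mathcal D$, this is a compact convex set of vectors $\varepsilon$, and $N$ is $C/\sqrt d$-Lipschitz.

**Step 2: fits and their perturbations.** For $|I|\le2$, let $Z_I$ be $Z$ with the rows in $I$ set to zero. Let $P$ be the proximal map of $G$, so that $P(\zeta_0,\zeta')=(\zeta_0,h(\zeta'))$. The minimizers with rows $I$ deleted are the solutions of
$$\theta=P(\zeta_I(\theta)),\qquad \zeta_I(\theta)=\theta+Z_I^\top(\varepsilon-Z_I\theta)/n.$$

On $\mathcal G$, every $\theta\in\bigcup\mathcal U$ with $|\theta|\le1$ satisfies $\max_U|\Pi_U\zeta_I(\theta)|\le C_1\delta$, where $C_1$ depends only on $C_0$. Let $\mathcal K=\{\zeta:\max_U|\Pi_U\zeta|\le2C_1\delta\}$, and take $A$ large enough that Assumption 3 covers $\mathcal K$. Then $\zeta_I\circ P$ maps $\mathcal K$ continuously into a bounded subset of $\mathcal K/2$. Brouwer's theorem gives a minimizer $\theta^I\in\bigcup\mathcal U$ with $|\theta^I|\le C\rho$ and $\zeta_I(\theta^I)\in\mathcal K/2$.

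This minimizer is unique. Any sufficiently close minimizer $\theta'$ has $\zeta_I(\theta')\in\mathcal K$, and so lies in $\bigcup\mathcal U$. It also has the same fitted values. But $|Z_Iv|^2\ge n|v|^2/2$ on every $U+U'$, so $\theta'=\theta^I$. The set of minimizers is convex, and uniqueness follows.

On the whole sample space, define $\theta^I$ to be the minimizer if it is unique and has norm at most $C\rho$, and zero otherwise. Then $\theta^I$ depends only on the rows outside $I$. Write $\theta=\theta^\emptyset$, and put
$$r_i=\varepsilon_i-z_i\cdot\theta,\qquad a_i=z_i\cdot\theta^i,\qquad D_i=z_i\cdot\theta-a_i,\qquad R_i=\varepsilon_i-a_i=r_i+D_i.$$

Monotonicity of $\partial G$ gives two inequalities on $\mathcal G$:

- If $\varepsilon$ changes by $e$ within $\mathcal G$, the change $v$ in $\theta^I$ satisfies $|Z_Iv|^2\le e\cdot Z_Iv$.
- If $|I|\le1$, $j\notin I$ and $v=\theta^I-\theta^{I\cup j}$, then $|Z_{I\cup j}v|^2\le(\varepsilon_j-z_j\cdot\theta^I)\,z_j\cdot v$.

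The first shows that $z_i\cdot\theta$ and $a_i$ are $C\delta$-Lipschitz in $\varepsilon$. The second gives $|v|\le C\sqrt d\,|\varepsilon_j-z_j\cdot\theta^I|/n$, and therefore
$$\sum_{j\notin I}|\theta^I-\theta^{I\cup j}|^2\le C\delta^2,\qquad r_iD_i\ge0,\qquad |D_i|\le C\delta^2|r_i|.\tag{7}$$
The intercept is unpenalized, so $\sum_ir_i=0$ and $\sum_iR_i=\sum_iD_i$.

**Step 3: reduction to $\sum_iD_i$.** Each $x_i$ is centered and independent of the other rows. Expanding the product gives the usual leave-two-out identity (compare [7]): for $i\ne j$,
$$\mathbb E[(x_i\cdot h^i)(x_j\cdot h^j)]=\mathbb E\big[\big(x_i\cdot(h^i-h^{ij})\big)\big(x_j\cdot(h^j-h^{ij})\big)\big].$$
By (7) and $\mathbb P(\mathcal G^c)\le C/n$,
$$\mathbb E\Big(\sum_ix_i\cdot h^i\Big)^2\le Cn\rho^2+\sum_{i\ne j}\mathbb E|h^i-h^{ij}|^2\le Cn\rho^2.$$
Also $\sum_i|\theta_0-\theta_0^i|\le C\sqrt d$ on $\mathcal G$. Hence
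$$\sum_ix_i\cdot h=\sum_iD_i+O_P(\sqrt n\rho).\tag{8}$$

**Step 4: integration by parts.** We use a product-density form of the second-order Stein inequality. For the Gaussian form, see [16].

**Lemma 7.** *Let $t_l$ be finitely many independent variables, with densities $f_l$ that are positive on open intervals $I_l$ and zero elsewhere. Let $b_l$ be compactly supported Lipschitz functions on $\prod_m\bar I_m$, with $b_l=0$ when $t_l$ is an endpoint of $I_l$. Then*
$$\mathbb E\Big(\sum_l\frac{\partial_lb_l}{f_l(t_l)}\Big)^2\le\sum_l\mathbb E\frac{|\nabla b_l|^2}{f_l(t_l)^2}.$$

*Proof.* For $l\ne m$, Green's theorem gives
$$\iint(\partial_lb_l\,\partial_mb_m-\partial_mb_l\,\partial_lb_m)\,dt_l\,dt_m=\oint b_l\,db_m=0.$$
So the $(l,m)$ cross term equals $\mathbb E[(\partial_mb_l/f_l)(\partial_lb_m/f_m)]$. Now apply $2ab\le a^2+b^2$. ∎

Write $F_i,f_i$ for the conditional distribution function and density of $\varepsilon_i$, and set
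$$\varphi_i=\frac{1\{\varepsilon_i>a_i\}-F_i(\varepsilon_i)}{f_i(\varepsilon_i)}.$$
The indicator differs from $1\{\varepsilon_i>0\}$ only if $|\varepsilon_i|\le|a_i|$. Therefore $|\varphi_i|\le M_ie^{La_i^2}$. Since $\theta^i$ is independent of $z_i$ and $|\theta^i|\le C\rho\to0$, we get $\mathbb E\varphi_i^2\le C$.

Let $T_i$ stand for either $D_i$ or $\delta^2R_i$. On $\mathcal G$, Step 2 gives
$$|\nabla T_i|\le C\delta,\qquad \sum_iT_i^2\le Cd\delta^2,\qquad (T_i)_+=1\{\varepsilon_i>a_i\}T_i.$$
Fix $Z$ in $\mathcal D$, and put $\omega=\min\{1,(3-N/C_0)_+\}$. Apply Lemma 7 to $b_i=\omega\,[(T_i)_+-F_i(\varepsilon_i)T_i]$. Because $\nabla T_i=0$ almost everywhere on $\{T_i=0\}$,
$$\nabla b_i/f_i=\varphi_i(\omega\nabla T_i+T_i\nabla\omega)-\omega T_ie_i\quad\text{a.e.}$$
Thus $\sum_i|\nabla b_i|^2/f_i^2\le C\delta^2\sum_i\varphi_i^2+Cd$, which has expectation at most $Cd$.

With probability tending to one, $\omega=1$ near $\varepsilon$. Hence $\sum_iT_i=\sum_i\varphi_i\partial_iT_i+O_P(\sqrt d)$. Define the leverages $\ell_i=\partial(z_i\cdot\theta)/\partial\varepsilon_i$. Then $\partial_iD_i=\ell_i$ and $\partial_iR_i=1$, so the two choices of $T_i$ give
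$$\sum_iD_i=\sum_i\varphi_i\ell_i+O_P(\sqrt d),\qquad \delta^2\sum_i\varphi_i=\delta^2\sum_iD_i+O_P(\sqrt d).\tag{9}$$

**Step 5: the form of the leverages.** Fix $Z$ in $\mathcal D$, and $U\in\mathcal U$ meeting the domain of $G$. Let $Z_U$ be the restriction of $Z$ to $U$, let $\hat\Sigma=Z_U^\top Z_U/n$, and let $P_U$ be the proximal map of $G|_U$. The minimizer over $U$ is $P_U(\zeta_U)$, where
$$\Psi(\zeta_U)=Z_U^\top\varepsilon/n,\qquad \Psi(\zeta)=\zeta+(\hat\Sigma-I)P_U(\zeta).\tag{10}$$
The map $\Psi$ differs from the identity by a $1/2$-Lipschitz map, so it is a bi-Lipschitz bijection.

A proximal map is the 1-Lipschitz gradient of a convex function. Almost everywhere, therefore, $\nabla P_U=B^2$ for a symmetric matrix $0\preceq B\preceq I$. The function $B=B_U(\zeta)$ is non-random.

On $\mathcal G\cap\{\theta\in U\}$, the restricted and unrestricted minimizers agree. So do their derivatives, almost everywhere. On this event $|\zeta_U|\le C\delta$ by Step 2, and differentiating (10) gives
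$$\ell_i=z_i^\top\Gamma z_i,\qquad \Gamma=n^{-1}B\big(I+B(\hat\Sigma-I)B\big)^{-1}B,\qquad 0\preceq\Gamma\preceq\frac2n\Pi_U.\tag{11}$$
Here $B=B_U(\zeta_U)$, and $\Gamma$ is extended by zero on $U^\perp$.

**Step 6: arbitrary sub-Gaussian designs.** Let $\varphi_i^0$ be $\varphi_i$ with $a_i$ replaced by zero. Integrating over $\varepsilon_i$ shows that
$$\mathbb E[\varphi_i^0\mid x_i]=\mathbb E[\varepsilon_i\mid x_i],\qquad \mathbb E|\varphi_i-\varphi_i^0|=\mathbb E|a_i|\le C\rho.$$
Let $\chi_i$ be $\varphi_i^01\{|\varphi_i^0|\le1/\delta\}$ minus its conditional mean given $x_i$. Then $|\chi_i|\le2/\delta$, $\mathbb E\chi_i^4\le C$ and $\mathbb E|\varphi_i-\chi_i|\le C(\rho+\eta)$.

By (11) and the definition of $\mathcal D$, we have $\ell_i\le Ck/n+u_i$ with $0\le u_i\le C\delta^2$ and $\sum_iu_i\le C$. Hence $|u|\le C\delta$, and
$$\sum_i|\varphi_i-\chi_i|\,\ell_i\le\frac{Ck}n\sum_i|\varphi_i-\chi_i|+|\varphi-\chi|\,|u|=O_P\big(k(\rho+\eta)+\sqrt d\big).$$

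For unit $v$ and small $c$, a second-order expansion gives $\mathbb E\exp(\pm c\delta\chi_i(z_i\cdot v)^2)\le e^{C\delta^2}$. The nets of Step 1 then give
$$\max_U\Big\|\Pi_U\sum_i\chi_iz_iz_i^\top\Pi_U\Big\|_{\rm op}=O_P(n\delta).$$
Since $\operatorname{tr}\Gamma\le Ck/n$, it follows that $\sum_i\chi_i\ell_i=O_P(k\delta)$. By (9),
$$\sum_iD_i=O_P\big(\sqrt d+k(\rho+\eta)\big).\tag{12}$$

**Step 7: nearly equal leverages.** We first treat a fixed $B$, using the row-by-row martingale method of random matrix theory [17].

**Lemma 8.** *Fix $U\in\mathcal U$ and a symmetric $0\preceq B\preceq I$ on $U$. Put*
$$y_i=B\Pi_Uz_i,\qquad Q=n(I-B^2)+\sum_iy_iy_i^\top,\qquad \ell_i(B)=y_i^\top Q^+y_i,$$
*and let $\Delta(B)^2=\sum_i(\ell_i(B)-\bar\ell(B))^2$. For every fixed $K>0$ there is $C_K$ such that, for large $n$ and uniformly in $U$ and $B$,*
$$\mathbb P\big(\mathcal D,\ \Delta(B)>C_K\kappa\delta\big)\le e^{-Kd}.$$

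*Proof.* Constants here may depend on $K$. Let
$$\mathcal A=\{\alpha\perp\mathbf 1:|\alpha|\le1,\ |\alpha|_\infty\le\delta\},\qquad \Phi_\alpha=\sum_i\alpha_i\ell_i(B).$$
Always $0\le\ell_i(B)\le1$, and $\mathbb E\Phi_\alpha=0$ by exchangeability. On $\mathcal D$ we have $\ell_i(B)\le C\delta^2$. So if $\Delta(B)>C\delta$, the centered and normalized leverage vector belongs to $\mathcal A$. In that case $\Delta(B)\le2\max_{\alpha\in\mathcal N}\Phi_\alpha$, where $\mathcal N$ is a $1/2$-net of $\mathcal A$ in its own norm, of size at most $5^n$.

Let $Q_i=Q-y_iy_i^\top$ and $S_i=\sum_{j\ne i}\alpha_jy_jy_j^\top$. Let $E_i$ be the event that $Q_i\succeq nI/2$ and $\max_{j\ne i}|y_j|^2\le Cd$. It does not involve row $i$. As in Step 1, $\mathbb P(E_i^c)\le e^{-(K+3)d}$ for large $C$. On $E_i$, the Sherman–Morrison formula gives
$$\Phi_\alpha=\operatorname{tr}(Q_i^{-1}S_i)+\frac{\alpha_is_i-t_i}{1+s_i},\qquad s_i=y_i^\top Q_i^{-1}y_i,\quad t_i=y_i^\top Q_i^{-1}S_iQ_i^{-1}y_i.$$

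We have $\|Q_i^{-1}\|_{\rm op}\le2/n$ and $\|Q_i^{-1}\|_F\le C\delta/\sqrt n$. Moreover,
$$\|Q_i^{-1/2}S_iQ_i^{-1/2}\|_F^2=\sum_{j,l\ne i}\alpha_j\alpha_l(y_j^\top Q_i^{-1}y_l)^2\le\sum_{j\ne i}\alpha_j^2\,y_j^\top Q_i^{-1}y_j\le C\delta^2.$$
So the matrix defining $t_i$ has Frobenius norm at most $C\delta/n$.

Let $\bar s_i,\bar t_i$ be the means of $s_i,t_i$ over row $i$. Then $|\bar t_i|\le C/\sqrt n$. Replacing $s_i,t_i$ by these means changes $\Phi_\alpha$ by at most
$$(|\alpha_i|+|\bar t_i|)\,|s_i-\bar s_i|+|t_i-\bar t_i|.$$
Inequality (3) extends to $z=(1,x)$ with constant $C\kappa$, by Assumption 1. The conditional $L^q$ norm of this change is therefore at most
$$C\kappa\delta\big(|\alpha_i|\sqrt{q/n}+q/n\big).\tag{13}$$

Let $\mathbb E_i$ condition on the first $i$ rows, and put $m_i=(\mathbb E_i-\mathbb E_{i-1})[1_{E_i}\Phi_\alpha]$. Terms not involving row $i$ cancel, so $m_i$ obeys (13) conditionally on the earlier rows. The standard passage from moments to exponential moments gives, for $|t|\le cn/(\kappa\delta)$,
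$$\mathbb E_{i-1}e^{tm_i}\le\exp\big(Ct^2\kappa^2\delta^2(\alpha_i^2+1/n)/n\big).$$
Taking the largest such $t$ shows that $\mathbb P(\sum_im_i>C\kappa\delta)\le10^{-n}$ for large $C$.

The remainder $\Phi_\alpha-\sum_im_i$ is bounded, simultaneously in $\alpha$, by $2\sqrt n\sum_i\mathbb E_{i-1}1_{E_i^c}$. This exceeds $\delta$ with probability at most $2n^2e^{-(K+3)d}$. A union bound over $\mathcal N$ finishes the proof, since $\log n\le d=o(n)$. ∎

In (11), $B$ depends on the data, and it may vary arbitrarily with $\zeta_U$. We handle this by a change of variables, similar to those used in selective inference [18]. We also use the following theorem of Rudelson and Vershynin [19]: if a vector has independent coordinates with densities at most $L$, its orthogonal projection onto any $m$-dimensional subspace has density at most $(CL)^m$.

Let $m=\dim U\le d$. Given $Z$ in $\mathcal D$, this theorem bounds the density of $Z_U^\top\varepsilon/n$ by $(C\sqrt n)^m$. Since $\Psi$ is $3/2$-Lipschitz, the density of $\zeta_U$ obeys a bound of the same form. By Fubini's theorem and Lemma 8,
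$$\begin{aligned}
&\mathbb P\big(\mathcal G,\ \theta\in U,\ |\ell-\bar\ell\mathbf 1|>C_K\kappa\delta\big)\\
&\quad\le(C\sqrt n)^m\int_{|\zeta|\le C\delta}\mathbb P\big(\mathcal D,\ \Delta(B_U(\zeta))>C_K\kappa\delta\big)\,d\zeta\\
&\quad\le\big(C\sqrt{d/m}\big)^me^{-Kd}\le e^{(C-K)d}.
\end{aligned}$$
Here $C$ does not depend on $K$. Choosing $K$ large and summing over $U$ gives $|\ell-\bar\ell\mathbf 1|=O_P(\kappa\delta)$.

Finally, $|\varphi|=O_P(\sqrt n)$ and $0\le\bar\ell\le C\delta^2$. Using both parts of (9),
$$\sum_iD_i=\bar\ell\sum_i\varphi_i+O_P(\kappa\sqrt d)=\bar\ell\sum_iD_i+O_P(\kappa\sqrt d).$$
Hence $\sum_iD_i=O_P(\kappa\sqrt d)$. Together with (8) and (12), this proves (6). ∎

### A.2 Proof of Corollary 2

Use the coordinates of A.1. The actual minimizer satisfies $\theta=P(\zeta)$ with $\zeta=Z^\top\varepsilon/n-(Z^\top Z/n-I)\theta$. Risk consistency implies $|\theta|\to_p0$, because $\theta_0=\bar\varepsilon-\bar x\cdot h$. Since $p=o(n)$, also $|\zeta|\to_p0$.

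The map $P$ is 1-Lipschitz, so the non-random quantity $|P(0)|\le|\theta|+|\zeta|$ tends to zero. Assumption 3 then holds with $\mathcal V=\{\mathbb R^p\}$, $k=p$, $d=p+\log n$ and $\rho=\max_w|P_w(0)|+A\sqrt{d/n}$. ∎

### A.3 Proof of Corollary 3

Let $\mathcal V$ consist of the spans of $\beta$ and any $\min\{N,C_2s\}$ coordinate blocks, where the integer $C_2=C_2(L)$ is chosen below. We may take $k\le Csq$ and $d=C(sq+s\log(eN/s)+\log n)$. Put $t=\lambda\sqrt s$, and let $|\cdot|_1$ denote the sum of block norms.

For large $A_1$, each $\zeta$ in Assumption 3 has norm at most $t/2$ on any $s$ blocks. So at most $s$ of its blocks have norm above $\lambda/2$, and $\zeta\cdot h\le t|h|/2+\lambda|h|_1/2$.

Splitting the blocks according to whether $|\beta_{[j]}|>\lambda$ gives
$$|\beta|_1-|\beta+h|_1\le2\sqrt s\,|h|+2s\lambda-|h|_1.$$
Comparing the objective at $h=h(\zeta)$ with its value at zero now gives $|h|^2/(2L)\le\frac72t|h|+2t^2$. Thus $|h|\le Ct$.

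Each nonzero block of $\beta+h$ has $|(\zeta-\Sigma h)_{[j]}|\ge\lambda$. There are at most $s+4|\Sigma h|^2/\lambda^2\le C_2s$ such blocks. This verifies Assumption 3 with $\rho=Ct$. ∎

### A.4 Proof of Corollary 4

We have
$$\tau^*-\tau=\bar\varepsilon_1-\bar\varepsilon_0+(\bar X-\mathbb EX)\cdot(\beta^{(1)}-\beta^{(0)}).$$
The three terms are uncorrelated. Their variances are $\sigma_1^2/n_1$, $\sigma_0^2/n_0$ and $\nu^2/n$, where $\sigma_w^2=\operatorname{Var}\varepsilon^{(w)}$ and $\nu=\|\beta^{(1)}-\beta^{(0)}\|_\Sigma$. The density bound gives $\sigma_w^2\ge c$, so Lyapunov's central limit theorem applies.

The prediction errors of each fit have empirical mean square $O_P(\rho^2)$. This follows from Steps 1–2 in its own arm, and from independence in the other. Hence $\hat\sigma_w=\sigma_w+o_P(1)$ and $\hat\nu=\nu(1+o_P(1))+o_P(1)$. Slutsky's theorem completes the proof. ∎

### A.5 Proof of Theorem 5

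In the control arm, the largest centered covariance between a covariate and the outcome is at most $C\sqrt{\log p/n}$ with probability tending to one. So $\hat\beta^{(0)}=0$ with that probability.

Write $n$ for the size of the treated arm. First minimize over $b$ supported on the first $s$ coordinates, with $\lambda|b|_1$ replaced by $\rho\,v\cdot b$. Write $b=(1+\gamma)v+u$ with $u\perp v$.

The design for $u$ is Gaussian on the cell $\{i:\xi_i=\xi_i'=1\}$ and zero elsewhere. Its column projector $\Pi$ is uniformly random of rank $s-1$ on that cell. Therefore $\Pi\mathbf 1=\Pi\xi=\Pi\xi'$, and $K:=|\Pi\mathbf 1|^2=s(1+o_P(1))$. After eliminating $u$, the normal equations are
$$\begin{aligned}
(n-K)\theta_0+\big(\textstyle\sum_i\xi_i-K\big)\gamma&=\textstyle\sum_i\varepsilon_i-2\eta K+O_P(\sqrt s),\\
\big(\textstyle\sum_i\xi_i-K\big)\theta_0+(n-K)\gamma&=\textstyle\sum_i\xi_i\varepsilon_i-2\eta K-n\rho+O_P(\sqrt s).
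\end{aligned}$$
Since $\sqrt n+s=o(n\rho)$, we get $\gamma=-\rho(1+o_P(1))$ and $\theta_0=O_P(n^{-1/2}+s/n)$. The first equation then gives
$$\sum_ix_i\cdot h=\sum_i\varepsilon_i-n\theta_0=s(\rho+2\eta)(1+o_P(1))+o_P(\sqrt n).\tag{14}$$

It remains to show that this candidate is the lasso solution. We have $|\Pi(\varepsilon-\theta_0\mathbf 1-\gamma\xi)|=O_P(\sqrt s)$, so $|u|=O_P(\sqrt{s/n})$. The law of $u$ is rotation invariant in $v^\perp$, so $|u|_\infty=O_P(\sqrt{\log s/n})=o_P(s^{-1/2})$. Thus all $s$ coefficients are positive with probability tending to one.

The remaining columns are Gaussian and independent of the residual vector, whose norm is at most $2\sqrt n$ with probability tending to one. Their inner products with it are then all below $n\lambda$, again with probability tending to one. The optimality conditions show that the candidate is the unique lasso solution. Since $|h|\to_p0$, substituting (14) in (5) finishes the proof. ∎

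### A.6 Proof of Proposition 6

Take $\hat\beta^{(0)}=0$, and write $h=\hat\beta^{(1)}$ and $n=n_1$. Let $\xi$ have the coordinate law. By (5), once $|h|\to_p0$ it suffices to study $\sqrt n\,\bar x\cdot h$.

**(a)** The identity $\mathbb E[\xi e^{it\xi}]=it\,\mathbb Ee^{it\xi}$ for all $t$ characterizes the Gaussian law. So some function $\gamma(x)=\sin tx$ or $\cos tx$ has $c_*:=\mathbb E[\xi\gamma(\xi)]-\mathbb E\gamma'(\xi)\ne0$. Define the centered scheme
$$h_j=p^{-3/4}T_j,\qquad T_j=n^{-1/2}\sum_i\big(\gamma(x_{ij}-\bar x_j)-\mathbb E\gamma(\xi)\big).$$
Since $\gamma$ is Lipschitz, $\mathbb ET_j^4\le C$. Taylor's theorem gives $\mathbb E[\sqrt n\,\bar x_jT_j]\to c_*$. The columns are independent, so $|h|^2=O_P(p^{-1/2})$ and $\sqrt n\,\bar x\cdot h=p^{1/4}(c_*+o_P(1))$.

**(b)** Let $X$ now denote the design matrix, with columns $X_j$, and let $P_0$ be the centering projection. Use nonnegative ridge regression:
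$$h=\arg\min_{b\ge0}\big\{|P_0(\varepsilon-Xb)|^2+p|b|^2\big\},\qquad r=P_0(\varepsilon-Xh).$$
Condition on $\varepsilon$. We may assume that $|P_0\varepsilon|^2/n\to1$ and $|\varepsilon|_\infty=o(\sqrt n)$. Then $h=(X^\top r)_+/p$ and $|r|^2+p|h|^2\le2n$. In particular $|h|\to0$.

The density $f$ of $\xi$ has a quadratic Stein kernel $w$: we have $(wf)'(x)=-xf(x)$, and $wf$ vanishes at both endpoints. It follows that $\mathbb Ew(\xi)=1$ and $c_*:=\mathbb E[\xi w(\xi)]=\mathbb E\xi^3/2>0$. Let $T$ be the matrix with entries $w(x_{ij})-1$ and columns $T_j$. Both $X$ and $T$ have operator norm $O_P(\sqrt p)$.

By strong convexity, $h$ is Lipschitz in $X$ on its bounded range. Let $S$ be the support of $h$, and let $\Gamma=(pI+X_S^\top P_0X_S)^{-1}$, padded with zeros. Almost everywhere,
$$\partial h/\partial x_{ij}=\Gamma(r_ie_j-h_jX^\top P_0e_i),\qquad \|\Gamma\|_F^2\le1/p,\qquad \|P_0X\Gamma\|_F^2\le n/p.$$
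Apply Lemma 7 to $b_{ij}=(wf)(x_{ij})\,h_j$. Its right side is $O(n^2/p)=o(n)$. Since $\sum_i\partial h/\partial x_{ij}=0$, we obtain
$$n\bar x\cdot h=\sum_j\Gamma_{jj}\,T_j\cdot r-\sum_jh_j\,T_j\cdot P_0X\Gamma e_j+o_P(\sqrt n).$$
The second sum is $O(n^{3/2}/p)$. The numbers $1\{j\in S\}-p\Gamma_{jj}$ lie in $[0,1]$ and sum to at most $n$. By Cauchy–Schwarz,
$$n\bar x\cdot h=\frac1p\sum_j1\{X_j\cdot r>0\}\,T_j\cdot r+o_P(\sqrt n).\tag{15}$$

Next, $r$ minimizes the 1-strongly convex function
$$\tfrac12|r|^2-\varepsilon\cdot r+|(X^\top r)_+|^2/(2p)$$
over $\mathbf 1^\perp$. Put $r^0=\frac23P_0\varepsilon$. The vector $p^{-1}\sum_jX_j(X_j\cdot r^0)_+$ is within $O_P(n/\sqrt p)$ of its mean. By the Stein identity and the central limit theorem, the $i$-th entry of that mean is
$$r_i^0\,\mathbb E\big[w(x_{i1})1\{X_1\cdot r^0>0\}\big]=r_i^0\big(\tfrac12+o(1)\big),$$
uniformly in $i$. So the gradient at $r^0$ has norm $o_P(\sqrt n)$, and $|r-r^0|=o_P(\sqrt n)$.

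It follows that $|X^\top(r-r^0)|^2=o_P(pn)$. As $X_j\cdot r^0/|r^0|$ is asymptotically standard normal, only $o_P(p)$ indicators in (15) change when $r$ is replaced by $r^0$. By Cauchy–Schwarz, this replacement costs $o_P(\sqrt n)$.

The summands are now i.i.d. The pair $(X_j\cdot r^0,T_j\cdot r^0)/|r^0|$ has bounded second moments and converges to a centered Gaussian pair $(G_1,G_2)$ with covariance $c_*$. Therefore
$$\sqrt n\,\bar x\cdot h\to_p\tfrac23\,\mathbb E[1\{G_1>0\}G_2]=\tfrac23c_*\,\mathbb E(G_1)_+>0.\qquad∎$$
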